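\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,bm}
\newcommand{\gbl}{g_{BL}}
\newcommand{\mzp}{M_{Z'}}

\title{\bf Minimal $\boldsymbol{B-L}$ models without right-handed neutrinos and with a single Higgs singlet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the $B-L$ gauge models in which the anomalies are canceled by massive singlet fermions other than right-handed neutrinos. For any number of fermions and scalars, the anomaly conditions reduce to a counting rule and one quadratic equation. If a single scalar breaks $B-L$ and neutrinos are massive, its charge must be $2/k$ with $k$ an integer, and the minimum number of fermions is exactly nine for $k=1$ and $3k$ otherwise. We find all solutions with the overall minimum, six, and show that each contains a particle stabilized by an exact gauge symmetry. The simplest chiral one has charges $(9,6,4,3,1,-2)/7$. We complete it into a renormalizable model with an unbroken $Z_7$, in which the fermions that cancel the anomalies provide the dark matter and generate Majorana neutrino masses at one loop.
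\end{abstract}

\section{Introduction}

Gauging $B-L$ requires fermions beyond those of the Standard Model (SM), and it is natural to ask whether they could account for dark matter and neutrino masses. The familiar choice is three right-handed neutrinos, but others exist \cite{MP}. Patra, Rodejohann and Yaguna \cite{PRY} showed that four singlets, of left-handed charges $(4,2,2,1)/3$, cancel the anomalies and yield an accidentally stable dark matter particle. Their model needs two scalars to break $B-L$, and its new fermions play no part in the neutrino masses, which come from a heavy triplet. Nanda and Borah \cite{NB} replaced the triplet by two inert doublets but kept both symmetry-breaking scalars, as does the variant with two right-handed neutrinos of \cite{BRYZ}.

Models with a single symmetry-breaking scalar have been found case by case. Kanemura, Matsui and Sugiyama \cite{KMS} and Wang and Han \cite{WH} paired the fermions so that the cubic anomaly becomes a quadratic equation for one unknown charge, an idea that we generalize. The former use nine singlets, the latter keep a right-handed neutrino, and both dark sectors involve irrational charges. The $U(1)$ anomaly equations have been solved in general \cite{CDF,AGT}, but without requiring the fermions to be massive. That requirement has been imposed in computer scans over bounded charges, by Wong \cite{Wong} and by Bernal, Calle and Restrepo \cite{BCR}.

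In this paper we treat the anomaly and mass conditions together, with no restriction on the size of the charges or on the number of fields. We determine the exact minimum number of fermions for every charge of a single symmetry-breaking scalar, and all the spectra that reach the overall minimum of six. The model of \cite{PRY} emerges as a special case, and we prove that its charges are unique in a sense specified below.

We then build a complete model on the simplest chiral solution. The integers behind it appear in \cite{Wong,BCR} as the charges of a hidden $U(1)$ with three right-handed neutrinos and Dirac neutrino masses, and \cite{BCR} points out that such sets also solve the anomaly equations of visible symmetries. To our knowledge, the classification, the sharp bounds and the $B-L$ model presented here are new. Compared with \cite{PRY}, this model has one $B-L$ breaking vacuum expectation value (vev) instead of two, its $Z'$ couplings involve no mixing angles, and its new fermions generate the neutrino masses. The price is two more Weyl fermions and one more scalar multiplet.

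Section \ref{sec:class} contains the classification and section \ref{sec:model} the model. Dark matter is discussed in section \ref{sec:DM}, collider bounds in section \ref{sec:lhc} and neutrino masses in section \ref{sec:nu}. Section \ref{sec:con} collects our conclusions.

\section{$U(1)_{B-L}$ gauged models with massive singlets}
\label{sec:class}

Let us add to the SM $N$ left-handed singlets $\chi_i$ with rational $B-L$ charges $q_i$. The gravitational and cubic anomalies cancel if and only if
\begin{equation}
\sum_i q_i=3,\qquad \sum_i q_i^3=3. \label{eq:anom}
\end{equation}
The Higgs doublet $H$ has $B-L=0$. The charges of the other scalars with a vev generate a lattice $s\mathbb Z$, with $s>0$, so that $e^{2\pi i(B-L)/s}$ is unbroken. We require that
\begin{itemize}
\item[(i)] the $N\times N$ mass matrix of the singlets is non-singular;
\item[(ii)] the unbroken symmetry does not forbid light neutrino masses;
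\item[(iii)] there is no right-handed neutrino, that is, no $q_i$ equals $1$.
\end{itemize}
We speak of a \emph{single-scalar} model if the only vev besides that of $H$ belongs to one singlet $\phi$, of charge $s$, and (i) holds at the renormalizable level. A spectrum is \emph{chiral} if $q_i+q_j\ne0$ for all $i,j$.

\subsection{Anomaly cancellation}

To begin with, $s$ is quantized. Masses connect charges $c$ and $-c$ modulo $s$, so by (i) two such classes contain the same number of singlets. If $2\notin s\mathbb Z$, the classes $-1$ and $+1$ are distinct. The three SM neutrinos are then in excess in the first one, and three states remain exactly massless. Hence (ii) amounts to
\begin{equation}
s=2/k,\qquad k=1,2,3,\dots
\end{equation}

Consider now a single-scalar model. Some term in the determinant of the mass matrix is non-zero, so there is a permutation $\pi$ with $q_i+q_{\pi(i)}\in\{0,\pm s\}$ for all $i$. Its even cycles split into pairs of neighbors. In an odd cycle, the alternating sum of these relations gives $2q_i\in s\mathbb Z$ for every member. Since signs cannot alternate around an odd cycle, either one charge vanishes or two neighbors have the same sign. In the latter case both equal $s/2$ or both equal $-s/2$. Thus one member has $2q_i\in\{0,\pm s\}$, and the rest of the cycle splits into pairs.

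Apart from neutral fields and vector-like pairs $(q,-q)$, which drop out of (\ref{eq:anom}), the spectrum therefore consists of
\begin{equation}
\text{pairs }\Big(\frac{\epsilon_a}{k}+x_a,\ \frac{\epsilon_a}{k}-x_a\Big)
\quad\text{and unpaired charges }\frac{\epsilon_b}{k},\qquad \epsilon=\pm1. \label{eq:pairs}
\end{equation}
Conversely, any such spectrum satisfies (i) for generic Yukawa couplings. Let $n_\pm$ be the number of Weyl fields with $\epsilon=\pm1$. Then
\[
\sum_i q_i=\frac{n_+-n_-}{k},\qquad
\sum_i q_i^3=\frac{n_+-n_-}{k^3}+\frac6k\sum_a\epsilon_ax_a^2,
\]
and the anomaly conditions are equivalent to
\begin{equation}
n_+-n_-=3k,\qquad \sum_a\epsilon_a x_a^2=\frac{k^2-1}{2k}. \label{eq:master}
\end{equation}

These equations also cover models with several scalars or with non-renormalizable masses. There, (i) arranges the fermions into pairs with $q+q'=ts$ and unpaired fields with $2q=ts$, where $t$ is an integer. If $t\ge2$, add the vector-like pair $(s-q,\,q-s)$. The charges $q$ and $s-q$ sum to $s$, while $q-s$ takes the place of $q$. This lowers $t$ by one for a pair and by two for an unpaired field. Negative $t$ is treated with $s\to-s$, and after finitely many steps all $|t|\le1$. Thus \emph{every anomaly-free spectrum obeying (i) and (ii) is a solution of (\ref{eq:pairs}) and (\ref{eq:master}), up to vector-like pairs and neutral fields.}

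\subsection{The minimum number of fermions}

We claim that the smallest $N$ in a single-scalar model obeying (i)--(iii) is
\begin{equation}
N_{\min}=\begin{cases}9,& k=1,\\ 3k,& k\ge2,\end{cases} \label{eq:Nmin}
\end{equation}
and that it is always reached by a chiral spectrum.

The bound $N\ge3k$ follows from (\ref{eq:master}). To reach it for $k\ge2$, take all $\epsilon=+1$, with $\lfloor 3k/2\rfloor$ pairs and one unpaired field if $k$ is odd. The $x_a$ then lie on a sphere of positive radius. It has a rational point: $(\frac12,\frac12,\frac12)$ for $k=2$, and one supplied by Lagrange's four-square theorem for $k\ge3$. Stereographic projection from that point shows that rational points are dense on the sphere. Each of the finitely many unwanted relations $q_i=1$ and $q_i+q_j=0$ is either impossible or defines a hyperplane, so all of them can be avoided.

For $k=1$, the number of unpaired fields is odd because $n_+-n_-=3$, and by (iii) they all have $\epsilon=-1$. The numbers $p_\pm$ of pairs of each sign thus obey $p_+\ge p_-+2$. Pairs with $\epsilon=+1$ have $x\neq0$, again by (iii), so $\sum\epsilon_ax_a^2=0$ requires $p_-\ge1$. Hence $N\ge1+2(3+1)=9$. This value is reached by
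\begin{equation}
-1,\quad \big(\tfrac54,\tfrac34\big),\quad \big(\tfrac32,\tfrac12\big),\quad \big(\tfrac32,\tfrac12\big),\quad \big(-\tfrac14,-\tfrac74\big),
\end{equation}
since $1+4+4-9=0$. With these fermions, the type-II seesaw of \cite{PRY} works with its charge-one scalar removed.

According to (\ref{eq:Nmin}), \emph{a single-scalar model needs at least six fermions, and six are possible only if $\phi$ has unit charge.} The lower bounds made no use of rationality, so irrational charges cannot evade them.

\subsection{The six-fermion solutions}

For $N=6$ we have $k=2$ and all $\epsilon=+1$. Unpaired fields are even in number and may be counted as pairs with $x=0$. The charges are therefore
\begin{equation}
q=\tfrac12\pm x_a,\qquad x_1^2+x_2^2+x_3^2=\tfrac34, \label{eq:sphere}
\end{equation}
and the complete rational solution is
\begin{equation}
2\bm x=\bm e-2\,\frac{\bm e\cdot\bm u}{\bm u\cdot\bm u}\,\bm u,\qquad \bm e=(1,1,1),\quad 0\neq\bm u\in\mathbb Z^3.
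\end{equation}
Indeed, this reflection preserves the length of $\bm e$, and any solution $2\bm x\ne\bm e$ is obtained with $\bm u\propto\bm e-2\bm x$. Condition (iii) removes the points with some $|x_a|=1/2$.

Write $x_a=r_a/(2d)$, with integers $r_a$ and $d>0$ having no common factor, so that $r_1^2+r_2^2+r_3^2=3d^2$. Squares are $0$ or $1$ modulo 4. If $d$ were even, all $r_a$ would be even too. Thus $d$ is odd, and then so is every $r_a$. The charges $(d\pm r_a)/(2d)$ are consequently multiples of $1/d$. Their least common denominator is exactly $d$, because a prime dividing $d$ and all the $(d\pm r_a)/2$ would divide all the $r_a$. Table \ref{tab:sol} lists every solution with $d\le7$, obtained by writing $3$, $27$, $75$ and $147$ as sums of three odd squares.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|l}
\hline
$d$ & $|r_a|$ & $d\times$ charges & Comment\\ \hline\hline
1 & $1,1,1$ & $(1,0),(1,0),(1,0)$ & three right-handed neutrinos\\
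3 & $1,1,5$ & $(2,1),(2,1),(4,-1)$ & \cite{PRY} plus a vector-like pair\\
5 & $1,5,7$ & $(3,2),(5,0),(6,-1)$ & one right-handed neutrino\\
7 & $1,5,11$ & $(4,3),(6,1),(9,-2)$ & chiral, satisfies (iii)\\ \hline
\end{tabular}
\caption{\small All six-fermion solutions with denominator $d\le7$.}
\label{tab:sol}
\end{table}

The last entry is the unique chiral solution of smallest denominator. As a check, the two nine-fermion sets with three right-handed neutrinos singled out in \cite{Wong} are our solutions $(d;r_a)=(7;1,5,11)$ and $(9;1,11,11)$, with three charges $-d$ standing in for the SM.

\subsection{The unbroken symmetry}
\label{sec:sym}

Let $s=1$, and let $\omega$ be the element of the center of $SU(3)_C$ that multiplies quarks by $e^{-2\pi i/3}$. The gauge transformation
\begin{equation}
D=\omega\,e^{2\pi i(B-L)}
\end{equation}
fixes the vacuum and every SM field, whereas $\chi_i\to e^{2\pi iq_i}\chi_i$. It generates a discrete gauge symmetry \cite{KW}; see \cite{NTY,Dong} for related uses of $B-L$ remnants. In a six-fermion model $D$ has order $d$, and (iii) excludes $d=1$. Hence \emph{every minimal single-scalar model contains a new particle that is stable against operators of any dimension.} The same argument promotes the accidental stability of \cite{PRY} to an exact $Z_3$.

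The thirds of that model can also be explained. Suppose that $s=1$ and that all $q_i\equiv\pm c$ modulo 1, with $c\notin\mathbb Z$, so that there is just one dark charge. Then $c\equiv\pm1/3$, whatever the number of fields. For $c=1/2$, the odd integers $2q_i$ would sum to $6$ and their cubes to $24$. This is impossible, since $n^3\equiv n$ modulo 8 for odd $n$. For any other $c$, condition (i) gives pairs $(c+a_j,\,-c+b_j)$ with integer $a_j,b_j$ and $\sum(a_j+b_j)=3$. The cubic condition reads
\begin{equation}
3c^2+c\sum_j(a_j^2-b_j^2)+\frac13\sum_j(a_j^3+b_j^3)-1=0 .
\end{equation}
Its coefficients are integers because $n^3\equiv n$ modulo 3, so the denominator of $c$ divides 3.

Two consequences follow for models with one dark charge. First, with scalars of charges 1 and 2, renormalizable masses and $N\le4$, the assignment of \cite{PRY} is unique. There must be two pairs, of sums 1 and 2, and adding one vector-like pair as above turns them into the $d=3$ entry of table \ref{tab:sol}. Second, a chiral single-scalar model with $s=1$ needs at least ten fermions. It has no unpaired fields, so $N=6+4p_-$, and the $d=3$ entry is not chiral. Ten suffice: four pairs $(\frac53,-\frac23)$ and one pair $(\frac53,-\frac83)$ solve (\ref{eq:master}), as $4(7/6)^2-(13/6)^2=3/4$.

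\section{The minimal chiral model}
\label{sec:model}

\subsection{Particle content}

From now on we adopt the $d=7$ solution, and denote by $\chi_n$ the fermion of charge $n/7$. Its anomalies can be checked directly:
\[
9+6+4+3+1-2=3\cdot7,\qquad 729+216+64+27+1-8=3\cdot7^3 .
\]
To generate neutrino masses we include a singlet $S$ and two doublets $\eta_{3,4}$, none of which acquires a vev. Table \ref{tab:fields} gives the quantum numbers.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Field & $SU(2)_L\times U(1)_Y$ & $U(1)_{B-L}$ & $Z_7$\\ \hline\hline
Fermions & $\chi_4,\ \chi_3$ & $(\mathbf1,0)$ & $4/7,\ 3/7$ & $4,\ 3$\\
 & $\chi_6,\ \chi_1$ & $(\mathbf1,0)$ & $6/7,\ 1/7$ & $6,\ 1$\\
 & $\chi_9,\ \chi_{-2}$ & $(\mathbf1,0)$ & $9/7,\ -2/7$ & $2,\ 5$\\ \hline
Scalars & $\phi$ & $(\mathbf1,0)$ & $1$ & $0$\\
 & $S$ & $(\mathbf1,0)$ & $4/7$ & $4$\\
 & $\eta_3,\ \eta_4$ & $(\mathbf2,1/2)$ & $3/7,\ 4/7$ & $3,\ 4$\\ \hline
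\end{tabular}
\caption{\small New fields of the model. The $Z_7$ is generated by $D$ and is not imposed.}
\label{tab:fields}
\end{table}

\subsection{The Lagrangian}

The gauge symmetry allows exactly the following new Yukawa terms:
\begin{align}
-\mathcal L_Y={}&\phi^*\left(y_1\chi_4\chi_3+y_2\chi_6\chi_1+y_3\chi_9\chi_{-2}\right)\nonumber\\
&+S^*\left(h_1\chi_3\chi_1+h_2\chi_6\chi_{-2}\right)+\tfrac12h_3\,S\chi_{-2}\chi_{-2}\nonumber\\
&+f_\alpha(\ell_\alpha\cdot\eta_3)\chi_4+f'_\alpha(\ell_\alpha\cdot\eta_4)\chi_3+\text{h.c.},\label{eq:yuk}
\end{align}
where $\ell_\alpha$ are the lepton doublets. Notice that $S$, introduced for the sake of neutrino masses, also links the three fermion pairs. Without the second line, the three pairs would lead to three stable particles.

\subsection{The scalar sector and symmetry breaking}

The renormalizable potential is
\begin{equation}
V=V_0+\left(\mu\,H^\dagger\eta_4\,S^*+\kappa\,H^\dagger\eta_3\,S\,\phi^*+\text{h.c.}\right), \label{eq:V}
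\end{equation}
where $V_0$ collects the terms invariant under a separate rephasing of each multiplet. To see that nothing is missing, count charges in units of $1/7$. The bilinears $H^\dagger\eta_3$, $H^\dagger\eta_4$ and $\eta_3^\dagger\eta_4$ carry $3$, $4$ and $1$. Charged singlet monomials of degree at most two carry $\pm3,\pm4,\pm7,\pm8,\pm11,\pm14$, which gives only the two matches shown. The six sums of two doublet charges are all different, and the first phase-dependent term made of singlets, $S^7\phi^{*4}$, has dimension eleven. We take $\mu$ and $\kappa$ real by rephasing $\eta_{3,4}$.

For any $\lambda>0$, the modulus of the bracket in (\ref{eq:V}) is at most
\[
\lambda|H|^2\left(|\eta_3|^2+|\eta_4|^2\right)+\left(\mu^2+\kappa^2|\phi|^2\right)|S|^2/\lambda .
\]
Suppose that the coefficients in $V_0$ involving $S$ or $\eta_{3,4}$ are positive, and that those of these four operators exceed the values displayed. The global minimum then has $S=\eta_{3,4}=0$, and the $Z_7$ survives. What remains is the usual doublet-singlet potential, with $\langle H^0\rangle=v/\sqrt2$, $\langle\phi\rangle=w/\sqrt2$ and
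\begin{equation}
\mzp=\gbl\,w .
\end{equation}
The phase of $\phi$ is absorbed by the $Z'$, so symmetry breaking leaves one new real scalar, compared with three in \cite{PRY}. We take it to be heavy. As in that work, we omit its mixing with the SM Higgs as well as gauge kinetic mixing.

\subsection{Fermion masses}

The first line of (\ref{eq:yuk}) is already diagonal. It gives three Dirac fermions, $\psi_1=(\chi_4,\chi_3^\dagger)$, $\psi_2=(\chi_6,\chi_1^\dagger)$ and $\psi_3=(\chi_9,\chi_{-2}^\dagger)$, with masses $M_a=y_aw/\sqrt2$ and gauge interactions
\begin{equation}
\mathcal L=-\gbl Z'_\mu\sum_a\overline{\psi_a}\gamma^\mu\Big(x_a-\frac{\gamma_5}{2}\Big)\psi_a,\qquad
(x_1,x_2,x_3)=\frac{(1,5,11)}{14}.
\end{equation}
The coordinates on the sphere (\ref{eq:sphere}) are thus the vector couplings to the $Z'$.

\section{Dark Matter Phenomenology}
\label{sec:DM}

The results of section \ref{sec:class} are exact. Here we use standard analytic approximations, with the limited aim of exhibiting a viable region; we have not scanned the parameter space.

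We take $\psi_3$ to be the lightest particle charged under $Z_7$. All the others decay through
\[
\psi_1\to\ell\,\eta_4,\quad \eta_4\to SH,\quad \eta_3\to S^*H,\quad \psi_2\to\psi_3S,\quad S\to\psi_3\psi_3 ,
\]
provided these channels are open. They are, for instance, if $M_3\simeq3$, $m_S=7$, $m_{\eta_{3,4}}=10$, $M_2=11$ and $M_1=12$, all in TeV. The dark matter then has a single component, and coannihilations are negligible.

\subsection{Thermal relic density}

At squared energy $\hat s$, the cross section for $\psi_3\overline{\psi_3}\to Z'\to$ SM fermions is
\begin{equation}
\sigma=\frac{13\,\gbl^4}{24\pi\beta}\,\frac{\hat s\,C}{(\hat s-\mzp^2)^2+\mzp^2\Gamma^2},\qquad
C=x_3^2\,\frac{3-\beta^2}{2}+\frac{\beta^2}{4}, \label{eq:sigma}
\end{equation}
where $\beta^2=1-4M_3^2/\hat s$ and $13$ is the sum of $(B-L)^2$ over the SM Weyl fermions. The SM part of the total width $\Gamma$ is $\Gamma_{\rm SM}=13\gbl^2\mzp/(24\pi)$.

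Let $\rho=\mzp/(2M_3)>1$, $z=M_3/T$ and $B=\Gamma_{\rm SM}/\Gamma$. For a narrow resonance, $\sigma\simeq(\pi\gbl^2BC/\beta)\,\delta(\hat s-\mzp^2)$. We assume kinetic equilibrium, insert this in the thermal average \cite{GG}, and expand the Bessel functions at large $z$:
\begin{align}
\langle\sigma v\rangle&=\frac{\int d\hat s\,\sigma\,(\hat s-4M_3^2)\sqrt{\hat s}\,K_1(\sqrt{\hat s}/T)}{8M_3^4\,T\,K_2^2(z)}\nonumber\\
&\simeq\frac{4\sqrt\pi\,BC\beta}{w^2}\,\rho^{9/2}z^{3/2}e^{-2(\rho-1)z},
\end{align}
with $\beta$ and $C$ evaluated at the pole. Integrating from freeze-out gives
\begin{equation}
J=\int_{z_f}^\infty\frac{\langle\sigma v\rangle}{z^2}\,dz\simeq
\frac{4\pi BC}{w^2}\,\rho^{7/2}\sqrt{\frac{\rho+1}{2}}\ \mathrm{erfc}\sqrt{2(\rho-1)z_f}\,.
\end{equation}
The abundance of particles plus antiparticles follows from \cite{GS}
\begin{equation}
\Omega h^2\simeq\frac{2.14\times10^9\ \mathrm{GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,J},\qquad
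z_f\simeq\ln\frac{0.076\,M_{\rm Pl}M_3\langle\sigma v\rangle}{\sqrt{g_*z_f}},
\end{equation}
with $g_*\simeq107$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV.

As a benchmark, take
\begin{equation}
\gbl=0.06,\qquad \mzp=6\ \mathrm{TeV},\qquad M_3=2.93\ \mathrm{TeV}, \label{eq:bench}
\end{equation}
so that $w=100$ TeV and $\rho=1.024$. The resonance is narrow, since $\Gamma/\mzp\simeq6\times10^{-4}$ is far below both $\rho-1$ and $1/z_f$. One finds $B\simeq0.97$, $C\simeq0.92$, $z_f\simeq26.4$ and $J\simeq1.4\times10^{-10}\ \mathrm{GeV}^{-2}$, and hence $\Omega h^2\simeq0.12$, the observed value. The same formulas give about $0.05$ for $\rho=1.01$ and $0.5$ for $\rho=1.05$. An error of a factor two in our approximations would therefore be absorbed by a percent-level shift of $M_3$. As in \cite{PRY}, gauge annihilations require a mass close to $\mzp/2$.

\subsection{Indirect detection}

In present-day halos the resonance is out of reach. Equation (\ref{eq:sigma}) reduces to
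\begin{equation}
\sigma v\simeq\frac{13\,\gbl^4x_3^2M_3^2}{2\pi(\mzp^2-4M_3^2)^2},
\end{equation}
which is $6\times10^{-28}\ \mathrm{cm^3\,s^{-1}}$ for the benchmark, well below the Fermi-LAT dwarf galaxy limits \cite{Fermi}.

\subsection{Direct detection}

Nucleons have $B-L=1$, so $Z'$ exchange produces a vector-vector contact interaction of strength $x_3/w^2$. The spin-independent cross section per nucleon is
\begin{equation}
\sigma_{\rm SI}\simeq\frac{x_3^2\,m_n^2}{\pi w^4}\simeq7\times10^{-49}\ \mathrm{cm}^2\left(\frac{100\ \mathrm{TeV}}{w}\right)^4 .
\end{equation}
It depends on $w$ alone, whereas in \cite{PRY} it also depends on a mixing angle and can vanish. The benchmark lies below even the strongest point of the LZ limit \cite{LZ}, $2.2\times10^{-48}\ \mathrm{cm}^2$.

\section{LHC bounds}
\label{sec:lhc}

The benchmark satisfies the LEP bound $w\gtrsim7$ TeV \cite{LEP}. Dilepton searches by ATLAS exclude a sequential $Z'$ below $5.1$ TeV \cite{ATLAS}, and the boson in (\ref{eq:bench}) is both heavier and much more weakly coupled.

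Equation (\ref{eq:sphere}) implies a sum rule shared by all six-fermion models,
\begin{equation}
\sum_iq_i^2=\frac32+2\sum_ax_a^2=3 ,
\end{equation}
which is the value for three right-handed neutrinos. The new fermions thus add at most $3\gbl^2\mzp/(24\pi)$ to the $Z'$ width. If decays into scalars are closed, the tree-level branching ratio obeys
\begin{equation}
\frac18\le\mathrm{Br}(Z'\to e^+e^-)\le\frac2{13},
\end{equation}
so the dilepton limits of the conventional $B-L$ model carry over to the whole family.

\section{Neutrino masses}
\label{sec:nu}

Neutrino masses arise at one loop, through a version of the scotogenic mechanism \cite{Ma} with a Dirac fermion and two inert doublets, as in \cite{NB}. The neutral fields $(\eta_4^0,S,\eta_3^{0*})$ have the same $Z_7$ charge and mix according to
\begin{equation}
\mathcal M^2=\begin{pmatrix}m_{\eta_4}^2&\delta_1&0\\ \delta_1&m_S^2&\delta_2\\0&\delta_2&m_{\eta_3}^2\end{pmatrix},\qquad
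\delta_1=\frac{\mu v}{\sqrt2},\quad \delta_2=\frac{\kappa vw}{2}.
\end{equation}
At squared Euclidean momentum $t$, the $\eta_3^0\eta_4^0$ propagator is the corner element of $(t+\mathcal M^2)^{-1}$, namely $\delta_1\delta_2/\det(t+\mathcal M^2)$. Closing the loop with $\psi_1$ and the last line of (\ref{eq:yuk}), we obtain, up to an overall sign,
\begin{equation}
m_\nu=F\left(ff'^T+f'f^T\right),\qquad
F=\frac{M_1\delta_1\delta_2}{16\pi^2}\int_0^\infty\frac{t\,dt}{(t+M_1^2)\det(t+\mathcal M^2)} . \label{eq:mnu}
\end{equation}
The integral is finite and positive. The matrix has rank at most two, so one neutrino is massless at this order.

Any such spectrum, with arbitrary mixing angles and phases, can be reproduced. Write the desired matrix as $m_a\,u_au_a^T+m_b\,u_bu_b^T$, where $u_{a,b}$ are the complex conjugates of the two relevant columns of the leptonic mixing matrix. Substitution in (\ref{eq:mnu}) shows that it results from
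\begin{equation}
f=\frac{\sqrt{m_a}\,u_a+i\sqrt{m_b}\,u_b}{\sqrt{2F}},\qquad
f'=\frac{\sqrt{m_a}\,u_a-i\sqrt{m_b}\,u_b}{\sqrt{2F}} .
\end{equation}
If all the loop masses are close to a common value $M$, then $F\simeq\delta_1\delta_2/(96\pi^2M^3)$. For $M=10$ TeV, $\mu=1$ TeV, $\kappa=0.01$ and $w=100$ TeV, this gives $F\simeq2\times10^4$ eV. The observed masses then require $f,f'\sim10^{-3}$. These values are compatible with the spectrum of section \ref{sec:DM}, and with the vacuum condition of section \ref{sec:model} for $\lambda=0.1$.

\section{Conclusions}
\label{sec:con}

We reduced the construction of $B-L$ models with massive singlet fermions and massive neutrinos to the two conditions (\ref{eq:master}). They fix, for every charge of a single symmetry-breaking scalar, the minimum number of fermions that can replace the right-handed neutrinos. The overall minimum is six. The corresponding spectra are rational points on a sphere, and each of them has a dark matter candidate protected by an exact gauge symmetry. The same analysis explains the charges of the model of Patra, Rodejohann and Yaguna and establishes their uniqueness for that scalar sector, four fermions and one dark charge.

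The simplest chiral solution leads to a renormalizable model with an unbroken $Z_7$. One of its Dirac fermions generates neutrino masses at one loop, leaving the lightest neutrino massless at that order. Another is a dark matter candidate with fixed $Z'$ couplings, and an analytic estimate indicates that it can have the observed abundance while satisfying the detection and collider limits considered here.

\end{document}
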